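\documentclass{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\maxim{\mathfrak m}
\newcommand\pr{\mathfrak p}
\newcommand\lc[2]{\operatorname{H}^{#2}_{\maxim}(#1)}
\newcommand\End{\operatorname{End}}
\newcommand\frob{\mathbf F_*}

\title[A short proof of the differential criterion for a small MCM]{A short proof of the differential-algebraic criterion for a small maximal Cohen-Macaulay module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schoutens' theorem that a non-zero, F-invariant, integrable derivation on a three-dimensional complete local domain of positive characteristic yields a small MCM. Some linear combination of the Hasse-Schmidt operators vanishes on the lower local cohomology of the normalization, and this one operator splits off the module.
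\end{abstract}

\maketitle

\section{Introduction}

Hochster asked whether every complete Noetherian local domain $(R,\maxim)$ has a \emph{small MCM} (maximal Cohen-Macaulay module): a non-zero, finitely generated module of depth $\dim R$. Up to dimension two, the normalization is one. Counterexamples over $\mathbb C$ have appeared in recent preprints (see \cite{OAI} and the survey \cite{Ang}), but in characteristic $p>0$ the question seems to be open already in dimension three. There, the graded case goes back to Hartshorne, Peskine-Szpiro and Hochster (see \cite{HoCurr}), and the F-pure case is due to Schoutens \cite{SchF}.

In \cite[Theorem 3.4]{Sch}, Schoutens proved the following criterion: \emph{a three-dimensional complete local domain of characteristic $p$ with algebraically closed residue field has a small MCM as soon as it carries a Hasse-Schmidt derivation $(1,H_1,H_2,\dots)$ such that $H_1^p=H_1\neq0$.}\footnote{The condition $H_1\neq 0$ is tacit in \cite{Sch}. Every ring carries $(1,0,0,\dots)$, and the condition is needed for the idempotent in \cite[Proposition 3.1]{Sch} to be non-trivial.} His proof, the only one we know of, splits modules repeatedly. Using Kodaira-Spencer kernels, he lifts $H_1$ to every summand of every Frobenius transform $\frob^nR$. He then solves an Artin-Schreier equation in an endomorphism ring to show that the Frobenius transform of such a summand decomposes again. Finally, he minimizes an additive invariant $h$, having shown that Frobenius transforms preserve $h$ and that a summand with $h=0$ has an MCM as its canonical dual. The graded case likewise depends on producing many summands (see \cite[Theorems 1.1 and 1.2]{ST}).

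The proof below splits only once and needs none of these steps. After normalizing, the local cohomology of $R$ in degrees less than three is a finite-dimensional vector space. The operators $H_1,H_p,H_{p^2},\dots$ act on it, so they satisfy a linear relation there: some
\[
T=H_{p^m}+c_{m-1}H_{p^{m-1}}+\dots+c_0H_1
\]
acts as zero. Whatever the coefficients are, $T(a^{p^m})=H_1(a)^{p^m}$, so $T^{p-1}$ has a non-zero fixed point in $R$. Hence $T$ is invertible on a non-zero summand of a Frobenius transform of $R$. On the lower local cohomology of this summand, $T$ is both invertible and zero, and so the summand is an MCM.

The use of this linear relation is the step that we believe to be new. Looking for an MCM among the summands of $\frob^nR$ is the idea of the graded case. Bringing in the operators $H_{p^m}$ is Schoutens' idea, and formulas \eqref{eq:lin} and \eqref{eq:pow} below come from the same expansion as \cite[Proposition 3.3]{Sch}. The splitting in \S\ref{s:crit} is a form of Fitting's lemma, and the passage to the normalization is due to Seidenberg \cite{Sei}. We prove all of these, quoting only textbook facts. The main theorem, for any perfect residue field, is Theorem~\ref{T:main}. The last section, on which nothing else depends, revisits the application to pseudo-graded rings.

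\section{A cohomological criterion}\label{s:crit}

In what follows, $(R,\maxim)$ is a complete Noetherian local domain of dimension $d$, and $M$ is a finitely generated $R$-module.

\subsection*{Local cohomology}
Three standard facts will be needed.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{i:depth} A non-zero $M$ is an MCM if and only if $\lc Mi=0$ for all $i<d$ (\cite[Theorem 3.5.7]{BH}).
\item\label{i:indep} If $R$ is finite over a Noetherian local subring $A$, then $M$ has the same local cohomology over $A$ as over $R$ (\cite[Theorem 4.2.1]{BS}). In particular, a small MCM over $R$ is one over $A$.
\item\label{i:fin} If $d=3$ and $R$ is normal, or merely satisfies Serre's condition $(\mathrm S_2)$, then $\lc Ri$ has finite length for $i<3$.
\end{enumerate}
To see \eqref{i:fin}, write $R$ as a finite extension of a complete regular local ring $P$. A non-maximal prime $\pr$ of $P$ has height at most two, and the primes of $R$ above it have the same height. By $(\mathrm S_2)$, the $P_\pr$-module $R_\pr$ is therefore an MCM, hence free. So $\operatorname{Ext}_P^{3-i}(R,P)$ has finite length for $i<3$, and its Matlis dual is $\lc Ri$ by local duality (\cite[Theorem 3.5.8]{BH}).

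\begin{proposition}\label{P:split}
Let $f\in\End_R(M)$ induce the zero map on $\lc Mi$ for all $i<d$. If $f$ fixes a non-zero element of $M$, then some direct summand of $M$ is a small MCM.
\end{proposition}

\begin{proof}
The subalgebra $B:=R[f]$ of $\End_R(M)$ is commutative and finite over the complete local ring $R$, so it is a finite product of local rings (\cite[Corollary 7.6]{Eis}). As $1-f$ is not injective, it is a non-unit in one of these factors, say $eB$, where $e$ is a non-zero idempotent. Then $f$ is a unit in that factor, so $e=gf$ for some $g\in B$. Thus the projection $e$ also induces zero on $\lc Mi$ for $i<d$, which says that $\lc{eM}i=0$. By \eqref{i:depth}, the non-zero summand $eM$ is an MCM.
\end{proof}

\section{Hasse-Schmidt derivations and local cohomology}\label{s:HS}

Assume now that $R$ has characteristic $p>0$ and perfect residue field $k$, which we identify with the coefficient field of $R$. The subring $R^{p^n}$ of $p^n$-th powers contains $k$, and $R$ is finite over it. Frobenius gives an isomorphism $R\cong R^{p^n}$, under which the $R^{p^n}$-module $R$ becomes an $R$-module, the \emph{Frobenius transform} $\frob^nR$.

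A \emph{Hasse-Schmidt derivation} is a sequence of $k$-linear maps $H_i\colon R\to R$, with $H_0=1$, for which
\[
\Phi\colon R\to R[[t]],\qquad a\mapsto\sum_{i\geq0}H_i(a)t^i
\]
is a ring homomorphism. Then $D:=H_1$ is a derivation, and the derivations arising in this way are called \emph{integrable}. Following \cite{Sch}, we call $D$ \emph{F-invariant} if $D^p=D$.

If $q$ is a power of $p$, then $\Phi(a^q)=\Phi(a)^q=a^q+D(a)^qt^q+\cdots$. Reading off the coefficients of $\Phi(a^qb)$ and of $\Phi(a^q)$, for $a,b\in R$, gives
\begin{gather}
H_i(a^qb)=a^qH_i(b)\quad\text{for $i<q$},\label{eq:lin}\\
H_q(a^q)=D(a)^q\qquad\text{and}\qquad H_i(a^q)=0\quad\text{for $0<i<q$}.\label{eq:pow}
\end{gather}

\begin{proposition}\label{P:key}
Suppose that $V:=\bigoplus_{i<d}\lc Ri$ has finite length $\ell$, and put $n:=\ell^2+1$. Let $D$ be an integrable derivation on $R$ such that $D^s(x)=x$ for some $s\geq1$ and some non-zero $x\in R$. Then some direct summand of $\frob^nR$ is a small MCM.
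\end{proposition}

\begin{proof}
Choose a Hasse-Schmidt derivation with $H_1=D$, and let $A:=R^{p^n}$. By \eqref{eq:lin}, the $n$ operators $H_1,H_p,\dots,H_{p^{n-1}}$ belong to $\End_A(R)$. By \eqref{i:indep}, we may compute $V$ over $A$, so functoriality gives a $k$-algebra homomorphism
\[
\End_A(R)\to\End_k(V).
\]
The target has dimension $\ell^2<n$, so the kernel contains a non-trivial $k$-linear combination of our operators. Dividing by its last non-zero coefficient, we find an operator
\[
T=H_q+\sum_{j<m}c_jH_{p^j}\qquad(q=p^m,\ 0\leq m<n,\ c_j\in k)
\]
which is zero on $V$. By \eqref{eq:pow}, we have $T(a^q)=D(a)^q$ for every $a\in R$, and therefore
\[
T^s(x^q)=(D^s(x))^q=x^q\neq0.
\]
Now apply Proposition~\ref{P:split} to the endomorphism $T^s$ of the $A$-module $R$.
\end{proof}

\subsection*{Normalization}
Let $K$ be the fraction field of $R$, and $\bar R$ the integral closure of $R$ in $K$. It is a complete local domain, finite over $R$ (\cite[Theorem 4.3.4]{HS}), so it again has dimension $d$ and a perfect residue field.

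\begin{lemma}[Seidenberg]\label{L:norm}
Every Hasse-Schmidt derivation on $R$ extends to $\bar R$.
\end{lemma}

\begin{proof}
For non-zero $b\in R$, the series $\Phi(b)=b+\cdots$ is a unit in $K[[t]]$. Hence $\Phi(a/b):=\Phi(a)/\Phi(b)$ extends $\Phi$ to a homomorphism $K\to K[[t]]$ which is the identity modulo $t$. If $a/b\in\bar R$, then $\Phi(a/b)$ lies in the fraction field of $\bar R[[t]]$ and is integral over $\Phi(R)\subseteq\bar R[[t]]$. A power series ring over a Noetherian normal domain is normal (\cite[Ch.~V, \S1, no.~4]{Bou}), so $\Phi(\bar R)\subseteq\bar R[[t]]$. The extended $H_i$ are linear over the perfect coefficient field of $\bar R$ by \eqref{eq:lin}, which used only that $\Phi$ is a ring homomorphism lifting the identity.
\end{proof}

\begin{theorem}\label{T:main}
Let $R$ be a three-dimensional complete local domain of characteristic $p$ with perfect residue field. If there is a non-zero, F-invariant, integrable derivation $D$ on $R$, then $R$ has a small MCM.
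\end{theorem}

\begin{proof}
Pick $a\in R$ with $x:=D(a)\neq0$. Then $D^{p-1}(x)=D^p(a)=x$. By Lemma~\ref{L:norm}, $D$ extends to an integrable derivation on $\bar R$. In view of \eqref{i:fin}, Proposition~\ref{P:key} applies to $\bar R$ and gives it a small MCM. By \eqref{i:indep}, this is also a small MCM over $R$.
\end{proof}

When $R$ satisfies $(\mathrm S_2)$, fact \eqref{i:fin} applies to $R$ itself and there is no need to normalize. This gives \cite[Corollary 3.5]{Sch} with an explicit exponent.

\begin{corollary}\label{C:S2}
If the ring $R$ in Theorem~\ref{T:main} satisfies $(\mathrm S_2)$, and $\ell$ is the length of $\lc R2$, then $\frob^{\ell^2+1}R$ has a small MCM as a direct summand.\qed
\end{corollary}

\begin{remark}
F-invariance served only to produce $x$. So Theorem~\ref{T:main} and Corollary~\ref{C:S2} hold for every integrable derivation some positive power of which fixes a non-zero element.
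\end{remark}

\section{Application: pseudo-graded rings}

Let $S:=k[[x_1,\dots,x_r]]$, with $k$ perfect of characteristic $p$, and give each variable $x_i$ a weight $l_i\in\mathbb Z$, not all zero. A series is \emph{homogeneous} if all its monomials have the same weight. If an ideal $I\subseteq S$ is generated by homogeneous series, then $S/I$ is \emph{pseudo-graded} in the sense of \cite[\S4]{Sch}. The next result is \cite[Theorem 4.2]{Sch}, with a non-degeneracy condition made explicit.\footnote{Some such condition must be intended. Any complete local ring with coefficient field $k$ can be written as $S/I$ with $x_r\in I$, and then $I$ has homogeneous generators for the weights $(0,\dots,0,1)$.} The deduction is Schoutens', phrased in terms of $\Phi$ and with a rescaling that makes the derivation non-zero.

\begin{theorem}
Let $I\subseteq S$ be generated by homogeneous series, and let $\pr$ be an associated prime of $S/I$ such that $R:=S/\pr$ has dimension three. If some variable of non-zero weight lies outside $\pr$, then $R$ has a small MCM.
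\end{theorem}

\begin{proof}
The substitution $x_i\mapsto(1+t)^{l_i}x_i$ is a $k[[t]]$-automorphism of $S[[t]]$ that multiplies each homogeneous series by a unit. It therefore preserves $IS[[t]]$ and permutes the associated primes of $S[[t]]/IS[[t]]$, which are the extensions of those of $S/I$ (\cite[Theorem 23.2]{Mats}). Being the identity modulo $t$, it fixes each of them, and so it induces a homomorphism $R\to R[[t]]$.

Let $q$ be the largest power of $p$ dividing the weights of all the variables outside $\pr$. For these variables, $(1+t)^{l_i}=(1+t^q)^{l_i/q}$, so the image of $R$ lies in $R[[t^q]]$. Renaming $t^q$ as $t$, we obtain an integrable derivation $D$ on $R$ with $D(x_i)=(l_i/q)x_i$ for $x_i\notin\pr$. It is non-zero by the choice of $q$. It is F-invariant because the derivations $D^p$ and $D$ agree on the variables. Theorem~\ref{T:main} now applies.
\end{proof}

\begin{thebibliography}{99}

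\bibitem{Ang}
C.~Anghel, \emph{The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, preprint, 2026, arXiv:2610.30027.

\bibitem{Bou}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer-Verlag, Berlin, 1989.

\bibitem{BS}
M.~Brodmann and R.~Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, Cambridge, 1998.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, Cambridge, 1993.

\bibitem{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer-Verlag, New York, 1995.

\bibitem{HoCurr}
M.~Hochster, \emph{Current state of the homological conjectures}, Tech. report, University of Utah, 2004.

\bibitem{HS}
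C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, Cambridge, 2006.

\bibitem{Mats}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{OAI}
OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint, September 2026, github.com/openai/math.

\bibitem{SchF}
H.~Schoutens, \emph{Hochster's small MCM conjecture for three-dimensional weakly F-split rings}, Comm. Algebra \textbf{45} (2017), 262--274.

\bibitem{Sch}
H.~Schoutens, \emph{A differential-algebraic criterion for obtaining a small maximal Cohen-Macaulay module}, Proc. Amer. Math. Soc. (2020), doi:10.1090/proc/15084; numbering as in arXiv:1911.05335.

\bibitem{Sei}
A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{ST}
K.~Shimomoto and E.~Tavanfar, \emph{Remarks on the Small Cohen-Macaulay conjecture and new instances of maximal Cohen-Macaulay modules}, arXiv:2203.10368.

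\end{thebibliography}

\end{document}
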